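\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
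\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Agugliaro's theorem\\ on the standard conjecture of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agugliaro showed that, in every characteristic $p$ and every dimension $g\geqslant 4$, infinitely many abelian varieties over $\Fpbar$ satisfy the standard conjecture of Hodge type while carrying Tate classes that come neither from divisors nor from CM-liftings. We give a short proof, for the same varieties, that uses neither motives nor $p$-adic Hodge theory. Ancona's positivity theorem, on which the original proof depends, is replaced by the valuation of one determinant in a Dieudonn\'e module, followed by Hilbert reciprocity.
\end{abstract}

\tableofcontents

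\section{Introduction}

This paper gives a direct proof of the following theorem of Agugliaro \cite[Theorem 1.1]{Agu24}.

\begin{theorem}\label{thm:intro}
Let $p$ be a prime and $g\geqslant 4$ an integer. There are infinitely many pairwise non-isogenous abelian varieties $X$ of dimension $g$ over $\Fpbar$ such that
\begin{itemize}
\item the standard conjecture of Hodge type holds for $X$, with respect to every ample divisor;
\item some Tate class on $X$ is not Lefschetz and is not obtained by specializing Hodge classes from any CM-lifting of $X$.
\end{itemize}
When $g$ is even, these varieties can be taken simple.
\end{theorem}

We also prove the more precise form \cite[Theorem 3.1]{Agu24}, in which the endomorphism field is prescribed. It is contained in Theorem~\ref{thm:main} below.

The conjecture is due to Grothendieck \cite{Gro69}. In characteristic zero it follows from the Hodge--Riemann relations. In characteristic $p$, Milne \cite{Mil02} established it for Lefschetz classes on abelian varieties. Ancona \cite{Anc21} settled abelian fourfolds by means of a positivity theorem for motives of rank two, whose proof uses the crystalline comparison theorem and a computation of $p$-adic periods. That theorem is the main input of Koshikawa's work \cite{Kos22} and of \cite{Agu24}. Ancona and Marmora \cite{AM22} extended the method to higher rank, and Agugliaro \cite{Agu25} used their result to treat the powers of his simple examples. Finally, OpenAI \cite{Ope26} has recently released a proof of the Hodge conjecture for CM abelian varieties. By a tannakian argument of Milne \cite{Mil02}, this implies the standard conjecture of Hodge type for all abelian varieties; see the report \cite{Mil26}.

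None of these results is used here. Apart from classical Hodge theory and $\ell$-adic cohomology, we need three tools:
\begin{itemize}
\item the existence of CM abelian schemes, with the Shimura--Taniyama formula;
\item the description of the crystalline cohomology of an abelian variety by its Dieudonn\'e module;
\item Hilbert reciprocity over $\bQ$.
\end{itemize}

The central step runs as follows. Suppose that the integers of an imaginary quadratic field $Q$, in which $p$ is inert, act on an abelian scheme of dimension $2n$ in mixed characteristic, with multiplicities $r$ and $2n-r$ on the differentials. Let $2t\neq 0$ be the self-intersection of a cycle on the special fibre whose class lies in $\bigwedge^{2n}_Q H^1$. Singular cohomology provides a rational number $c$, prime to $p$ and of sign $(-1)^r$, such that $t/c$ is a local norm from $Q$ at every prime $\ell\neq p$. The Dieudonn\'e module shows that $v_p(t)\equiv r-n \pmod 2$. By reciprocity, the sign of $t$ is $(-1)^r(-1)^{r-n}=(-1)^n$, as the conjecture predicts.

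Several ideas are borrowed. The varieties themselves, the use of a doubly transitive Galois action to find their Tate classes, and the Hodge type obstruction to lifting are those of \cite{Agu24}. Finding the sign by comparison with a lifting and a product formula is Ancona's strategy, and Proposition~\ref{prop:sign} is essentially a special case of \cite[Theorem 8.1]{Anc21}. Parity computations in graded Dieudonn\'e modules are familiar from unitary Shimura varieties; see \cite{VW11,KR14}. Our contribution is to notice that, because $p$ is inert, integral Poincar\'e duality computes the Betti invariant and the crystalline invariant at $p$ \emph{separately}. The two cohomologies then never have to be compared, and no periods appear. In addition, one polynomial in one endomorphism replaces the decomposition of relative Chow motives, and Milne's theorem is not needed because all divisor classes on these varieties lift.

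We do not reprove Ancona's theorem in general, nor the further results of \cite{Agu24} on mildly exotic varieties.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} states the conjecture and the three tools. Section~\ref{sec:main} states the main result and derives Theorem~\ref{thm:intro} from it. The sign computation is carried out in Section~\ref{sec:sign}, and the main result is proved in Section~\ref{sec:proof}.

\subsection{Conventions}
\begin{enumerate}
\item We fix a prime $p$ and an isomorphism $\Qpbar\cong\bC$. The letter $\ell$ denotes a prime different from $p$. Cycles have rational coefficients, and $\End^0=\End\otimes\bQ$.
\item An \emph{abelian scheme} $\cX$ is always taken over the ring of integers $\cO_K$ of a finite extension $K\subset\Qpbar$ of $\Qp$, which we enlarge when convenient. We write $X$ for its special fibre over $\Fpbar$, and $H_B^*(\cX)=H^*(\cX(\bC),\bQ)$.
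\item We trivialize Tate twists by the roots of unity $\exp(2\pi i/\ell^m)$ and their reductions. Artin's comparison theorem and smooth proper base change then give an identification
\[ H^*(X,\Ql)=H_B^*(\cX)\otimes\Ql . \]
It respects cup products, homomorphisms, the trace maps $\int$ and specialization of cycles. For a subspace $U\subset H^*_B(\cX)$ we put $U_\ell=U\otimes\Ql$. The $\ell$-adic class of a cycle $Z$ is $\cl(Z)$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Let $X$ be an abelian variety of dimension $d$ over $\Fpbar$, and $h$ an ample divisor. A cycle $Z$ of codimension $i\leqslant d/2$ is \emph{primitive} if $Z\cdot h^{d-2i+1}$ is numerically trivial.

\begin{conjecture}[Standard conjecture of Hodge type]\label{conj}
If $Z$ is primitive of codimension $i\leqslant d/2$ and is not numerically trivial, then
\[ \nu(Z):=(-1)^i\,Z\cdot Z\cdot h^{d-2i}>0 . \]
\end{conjecture}

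\begin{definition}
A class in $H^{2i}(X,\Ql)$ is a \emph{Tate class} if the Frobenius endomorphism of a model of $X$ over some finite field $\bF_q$ multiplies it by $q^i$. In particular, classes of cycles are Tate classes. The \emph{Lefschetz classes} are the elements of the $\Ql$-algebra generated by the classes of divisors.
\end{definition}

\begin{definition}
A \emph{CM-lifting} of $X$ is an abelian scheme $\cB$ such that $\End^0(\cB)$ contains a product of CM-fields of total degree $2d$, together with an isogeny between $B$ and $X$. A class in $H^*(X,\Ql)$ is \emph{CM-liftable} if it lies in the $\Ql$-span of the Hodge classes of some CM-lifting, for some complex embedding of $\Qpbar$.
\end{definition}

For a CM-field $L$ and a prime $\fp$ of $L$ above $p$, let $\Sigma_\fp\subset\Hom(L,\Qpbar)$ be the set of embeddings that induce $\fp$. A \emph{CM-type} is a set $\Phi$ of embeddings containing exactly one member of each conjugate pair. An abelian scheme $\cA$ has \emph{type} $(L,\Phi)$ if $L\subset\End^0(\cA)$ acts on $H^{1,0}(\cA_\bC)$ by the sum of the characters in $\Phi$.

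\begin{theorem}[Complex multiplication; {\cite[Lemmes 4 and 5]{Tat71}, \cite{ST68}}]\label{thm:cm}
Let $\Phi$ be a CM-type of $L$.
\begin{enumerate}
\item The torus $\bC^\Phi/\cO_L$ is the complex fibre of an abelian scheme of type $(L,\Phi)$ on which $\cO_L$ acts.
\item For any abelian scheme of type $(L,\Phi)$, with residue field $\bF_q$, the Frobenius endomorphism of the special fibre is induced by an element $\pi\in\cO_L$. It satisfies $\pi\bar\pi=q$ and, for all $\fp\mid p$,
\begin{equation}\label{eq:ST}
\frac{v_\fp(\pi)}{v_\fp(q)}=\frac{\#(\Phi\cap\Sigma_\fp)}{\#\Sigma_\fp}.
\end{equation}
\end{enumerate}
\end{theorem}

Let $W$ be the ring of Witt vectors of $\Fpbar$, with Frobenius automorphism $\sigma$ and valuation $v_p$, normalized by $v_p(p)=1$.

\begin{theorem}[Crystalline cohomology; \cite{Ber74,BBM82,Oda69,GM87}]\label{thm:crys}
Let $A$ be an abelian variety of dimension $g$ over $\Fpbar$, and $D=H^1_{\mathrm{crys}}(A/W)$.
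\begin{enumerate}
\item The $W$-module $D$ is free of rank $2g$, we have $H^*_{\mathrm{crys}}(A/W)=\bigwedge^*D$, and the trace $\int\colon\bigwedge^{2g}D\to W$ is an isomorphism.
\item The Frobenius $F$ is a $\sigma$-semilinear ring endomorphism of $\bigwedge^*D$ commuting with $\End(A)$, and $pD\subset FD$. The kernel of $F$ on $D/pD=H^1_{\mathrm{dR}}(A)$ is $H^0(A,\Omega^1)$.
\item A cycle of codimension $i$ has a class $z\in(\bigwedge^{2i}D)[1/p]$, and $Fz=p^iz$. These classes are compatible with pull-backs and compute intersection numbers.
\end{enumerate}
\end{theorem}

\begin{lemma}[Hilbert reciprocity]\label{lem:hilbert}
Let $Q$ be an imaginary quadratic field in which $p$ is inert. If $x\in\bQ^\times$ is a norm from $Q\otimes\Ql$ for every $\ell\neq p$, then $\sgn(x)=(-1)^{v_p(x)}$.
\end{lemma}

\begin{proof}
The number of places at which $x$ is not a local norm is even \cite[Chapter III, Theorem 3]{Ser73}. The norms at infinity are the positive numbers. The norms from the unramified quadratic extension of $\Qp$ are the elements of even valuation, also when $p=2$.
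\end{proof}

\section{Main result and consequences}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $Q$ be an imaginary quadratic field, and $R$ a totally real field of even degree $g\geqslant4$ with Galois closure $\tilde R$. Assume that $p$ is inert in $Q$ and in $R$, and that $\Gal(\tilde R/\bQ)$ acts $2$-transitively on the embeddings of $R$.

Then there is a simple abelian variety $A$ of dimension $g$ over $\Fpbar$ with $\End^0(A)=QR$ such that the following hold for $X=A$, and for $X=A\times E$ with $E$ any supersingular elliptic curve.
\begin{enumerate}
\item Conjecture~\ref{conj} is true for $X$ and every ample divisor.
\item For every $\ell\neq p$, the space $H^g(X,\Ql)$ contains a plane of Tate classes whose nonzero elements are neither Lefschetz nor CM-liftable.
\end{enumerate}
\end{theorem}

The case $\Gal(\tilde R/\bQ)=S_g$ gives \cite[Theorem 3.1]{Agu24}. We postpone the proof to Section~\ref{sec:proof} and first check that there are enough fields.

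\begin{proposition}\label{prop:fields}
For every even $g\geqslant 4$ and every prime $\ell\neq p$, some field $R$ as in Theorem~\ref{thm:main} is ramified at $\ell$.
\end{proposition}

\begin{proof}
Choose a third prime $\ell'$. By weak approximation there is a monic $f\in\bQ[T]$ of degree $g$, integral at $p$, $\ell$ and $\ell'$, which has $g$ distinct real roots, is irreducible modulo $p$, is Eisenstein at $\ell$, and has irreducible factors of degrees $1$ and $g-1$ modulo $\ell'$. The field $R=\bQ[T]/(f)$ is totally real, inert at $p$ and ramified at $\ell$. The Galois group of $f$ is transitive and contains a $(g-1)$-cycle, so it is $2$-transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Fix an imaginary quadratic field $Q$ in which $p$ is inert, and suppose that $g$ is even. A number field has finitely many ramified primes, so Proposition~\ref{prop:fields} gives infinitely many non-isomorphic fields $QR$. The corresponding varieties $A$ are pairwise non-isogenous. If $g$ is odd, take the products $A\times E$ with $\dim A=g-1\geqslant 4$.
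\end{proof}

\section{A positivity result about Weil classes}\label{sec:sign}

In this section $Q\subset\bC$ is an imaginary quadratic field in which $p$ is inert, and $\cA$ is any abelian scheme of even relative dimension $g=2n>0$ with an action of $\cO_Q$.

Choose a nonzero $\alpha\in\cO_Q$ such that $\alpha/\bar\alpha$ is not a root of unity. Then $|\alpha|>1$, and the numbers $\alpha^i\bar\alpha^j$ with $0\leqslant i,j\leqslant g$ are distinct. Let $P$ be the Lagrange interpolation polynomial with value $1$ at $\alpha^g$ and $\bar\alpha^g$ and value $0$ at the others. It is invariant under conjugation, so its coefficients are rational. Thus
\[ e=P(\alpha^*) \]
acts on cycles and on cohomology, compatibly with cycle classes. Whenever $H^1$ is split into two $g$-dimensional eigenspaces $M_0$ and $M_1$ for $Q$, the operator $e$ is the projection
\begin{equation}\label{eq:e}
H^*=\bigoplus_{i,j}{\bigwedge}^iM_0\otimes{\bigwedge}^jM_1\longrightarrow{\bigwedge}^gM_0\oplus{\bigwedge}^gM_1 .
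\end{equation}
Its image is the plane of \emph{Weil classes}. By \eqref{eq:e}, the image and the kernel of $e$ are orthogonal for the Poincar\'e pairing.

\begin{proposition}\label{prop:sign}
For every cycle $Y$ of codimension $n$ on $A$ we have $(-1)^n\,eY\cdot eY\geqslant0$, with equality only if $eY$ is numerically trivial.
\end{proposition}

\begin{proof}
We may assume that $Q\subset K$. As $p$ is unramified in $Q$, we have $\cO_Q\otimes\cO_K=\cO_K\times\cO_K$. Hence $H^0(\cA,\Omega^1)$ is the sum of two eigenmodules for $\cO_Q$, free of ranks $r$ and $g-r$. These are the multiplicities of $\cO_Q$ on the differentials of both $A$ and $\cA_\bC$. Only their common parity will matter.

Put $t=\frac12\,eY\cdot eY\in\bQ$, and suppose that $t\neq0$.

\medskip\noindent\emph{The prime $p$.}
The two embeddings $\cO_Q\to W$ split the Dieudonn\'e module as $D=D_0\oplus D_1$. Since $p$ is inert, $\sigma$ exchanges these embeddings, so $FD_0\subset D_1$ and $FD_1\subset D_0$. In particular both summands have rank $g$. Let $\eta_j$ be a generator of $\bigwedge^gD_j$. Then $\eta_0\eta_1$ generates $\bigwedge^{2g}D$, so $\int\eta_0\eta_1$ is a unit.

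Number the summands so that the kernel of $F\colon D_0/pD_0\to D_1/pD_1$ has dimension $r$, as Theorem~\ref{thm:crys}(2) allows. Since $pD_1\subset FD_0$, the quotient $D_1/FD_0$ is the cokernel of this map, and has length $r$. Taking determinants,
\[ F\eta_0=\delta\,\eta_1\qquad\text{with }v_p(\delta)=r . \]
By \eqref{eq:e}, the crystalline class of $eY$ is $z=a\eta_0+b\eta_1$ with $a,b\in W[1/p]$. As $g$ is even, $t=ab\int\eta_0\eta_1$. The equation $Fz=p^nz$ gives $\sigma(a)\delta=p^nb$. Therefore
\begin{equation}\label{eq:p}
v_p(t)=2v_p(a)+r-n\equiv r-n \pmod 2 .
\end{equation}

\medskip\noindent\emph{The primes $\ell\neq p$.}
Let $\cO$ be the localization of $\cO_Q$ at $p$. Again $\cO_Q\otimes\cO=\cO\times\cO$, so $H^1(\cA(\bC),\cO)=M\oplus\overline M$ is the sum of two conjugate eigenmodules, free of rank $g$. Let $\omega$ be a generator of $\bigwedge^gM$, and put $c=\int\omega\bar\omega$. As before, $c$ is a unit of $\cO$. It is real because $g$ is even. So $c\in\bQ^\times$ and $v_p(c)=0$.

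By \eqref{eq:e}, the $\ell$-adic class of $eY$ is $a_\ell\,\omega+\bar a_\ell\,\bar\omega$ for some $a_\ell\in Q\otimes\Ql$. Therefore
\begin{equation}\label{eq:l}
t/c=a_\ell\,\bar a_\ell\qquad\text{for every }\ell\neq p .
\end{equation}

\medskip\noindent\emph{The real place.}
In suitable linear coordinates on the complex torus $\cA(\bC)$, diagonalizing the action of $Q$, the class $\omega$ or its conjugate is a nonzero multiple of
\[ dz_1\cdots dz_r\,d\bar z_{r+1}\cdots d\bar z_g . \]
The form $dz_1\cdots dz_g\,d\bar z_1\cdots d\bar z_g$ is the standard volume form multiplied by $(-1)^{g(g-1)/2}(-2i)^g=2^g$. Up to a positive factor, $\omega\bar\omega$ is obtained from it by exchanging $dz_j$ and $d\bar z_j$ for $g-r$ indices $j$. Therefore
\begin{equation}\label{eq:inf}
\sgn(c)=(-1)^{g-r}=(-1)^r .
\end{equation}

\medskip\noindent\emph{Conclusion.}
By \eqref{eq:l}, Lemma~\ref{lem:hilbert} applies to $t/c$. With \eqref{eq:p} and \eqref{eq:inf} it gives
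\[ \sgn(t)=\sgn(c)\,(-1)^{v_p(t)}=(-1)^r(-1)^{r-n}=(-1)^n . \]
This proves the inequality for all $Y$. If $eY\cdot eY=0$, the Cauchy--Schwarz inequality now gives $eY\cdot eY'=0$ for every cycle $Y'$ of codimension $n$. Since also $eY\cdot(1-e)Y'=0$, the cycle $eY$ is numerically trivial.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $Q\subset\bC$ and $R$ be as in Theorem~\ref{thm:main}, and put $L=QR$ and $g=2n$. We construct $A$, list the Tate classes of $X$, and then prove the two assertions.

Let $\tau_1,\dots,\tau_g$ be the embeddings of $L$ in $\bC\cong\Qpbar$ that are the identity on $Q$. The remaining embeddings are their conjugates. The field $R\otimes\Qp$ is unramified of even degree over $\Qp$, so it contains $Q\otimes\Qp$. Hence $L$ has exactly two primes $\fp$ and $\bar\fp$ above $p$, each of degree $n$ over $Q$. Put $\varepsilon_i=1$ if $\tau_i\in\Sigma_\fp$, and $\varepsilon_i=-1$ if $\tau_i\in\Sigma_{\bar\fp}$. Each sign occurs $n$ times.

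The set $\Sigma_{\bar\fp}$ is a CM-type. Replacing one of its elements by the conjugate embedding gives a CM-type $\Phi$ with
\begin{equation}\label{eq:type}
\#(\Phi\cap\Sigma_\fp)=1 .
\end{equation}
Every CM-type satisfying \eqref{eq:type} arises in this way, and so contains $n+1$ or $n-1$ of the $\tau_i$.

Let $\cA$ be an abelian scheme of type $(L,\Phi)$ with an action of $\cO_L$, and let $\pi\in\cO_L$ be its Frobenius over $\bF_q$ (Theorem~\ref{thm:cm}). Put
\[ u_i=\tau_i(\pi)^2/q,\qquad\text{so that}\qquad u_i^{-1}=\bar\tau_i(\pi)^2/q . \]
If $v$ is the valuation of $\Qpbar$ with $v(q)=1$, formula \eqref{eq:ST} gives $v(u_i)=(2/g-1)\,\varepsilon_i$. Note that $2/g-1\neq0$.

\begin{lemma}\label{lem:relations}
For $c_1,\dots,c_g\in\bZ$, the product $\prod_iu_i^{c_i}$ is a root of unity if and only if $c_1=\dots=c_g$.
\end{lemma}

\begin{proof}
The element $\prod_iu_i=N_{L/Q}(\pi^2/q)$ of $Q$ is a unit away from $p$, because $\pi\bar\pi=q$. It is also a unit at the only prime above $p$, because $\sum_i\varepsilon_i=0$. So it lies in the finite group $\cO_Q^\times$.

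Conversely, suppose that $\prod_iu_i^{c_i}$ is a root of unity. As $\tilde R$ is real, the group $G=\Gal(Q\tilde R/Q)$ is isomorphic to $\Gal(\tilde R/\bQ)$ and permutes the $\tau_i$ $2$-transitively. Applying $\gamma\in G$ and then $v$, we get
\[ \sum_ic_i\,\varepsilon_{\gamma(i)}=0 . \]
Fix $j$ and average over the $\gamma$ with $\gamma(j)=1$. For $i\neq j$, the index $\gamma(i)$ takes the values $2,\dots,g$ equally often, so $\varepsilon_{\gamma(i)}$ has average $-\varepsilon_1/(g-1)$. We obtain $(g-1)c_j=\sum_{i\neq j}c_i$. Thus $gc_j=\sum_ic_i$ for all $j$.
\end{proof}

\begin{corollary}\label{cor:end}
We have $\End^0(A)=L$. In particular $A$ is simple.
\end{corollary}

\begin{proof}
Choose $m\geqslant1$ such that $\pi^m$ commutes with $\End(A)$. Its $2g$ eigenvalues on $H^1(A,\Ql)$ are the $\tau_i(\pi)^m$ and $\bar\tau_i(\pi)^m$. An equality between two of them would give a relation in Lemma~\ref{lem:relations} with just one or two nonzero exponents, which is impossible as $g>2$. So the commutant of $\pi^m$ has dimension $2g$. Since $\End^0(A)\otimes\Ql$ acts faithfully on $H^1$ \cite[\S19, Theorem 3]{Mum70}, we get $\dim\End^0(A)\leqslant2g=\dim L$.
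\end{proof}

Let $\cX$ be $\cA$ or $\cA\times\cE$, where $\cE$ is obtained by lifting a Weierstrass equation of $E$. We view $H^*_B(\cA)$ inside $H^*_B(\cX)$ by pull-back. Choose a basis $x_1,\dots,x_g,y_1,\dots,y_g$ of $H^1_B(\cA)\otimes\bC$ such that $L$ acts on $x_i$ by $\tau_i$ and on $y_i$ by $\bar\tau_i$. The plane $V=eH^*_B(\cA)$ of Weil classes is spanned over $\bC$ by $x_1\cdots x_g$ and $y_1\cdots y_g$.

Put $\theta_i=x_iy_i$ for $1\leqslant i\leqslant g$. When $X=A\times E$, we add to this list the class $\theta_0$ of the divisor $\cA\times\{0\}$.

\begin{lemma}\label{lem:tate}
The $\bC$-algebra generated by the $\theta_i$ is the complexification of a subalgebra $\cL=\bigoplus_j\cL^j$ of $H_B^*(\cX)$, with $\cL^j\subset H_B^{2j}(\cX)$. Moreover:
\begin{enumerate}
\item The space of Tate classes is $(\cL\oplus V)_\ell$ if $X=A$, and $(\cL\oplus V\oplus V\theta_0)_\ell$ if $X=A\times E$.
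\item The elements of $\cL$ are Hodge classes on $\cX_\bC$ and classes of cycles on $X$. The algebra of Lefschetz classes is $\cL_\ell$.
\item The Poincar\'e pairing on $\cL$ is perfect. If the class of a cycle on $X$ lies in $\cL_\ell$, then it lies in $\cL$.
\item The class of an ample divisor $h$ on $X$ lies in $\cL^1$ and is an ample class on $\cX_\bC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Frobenius acts on the cohomology of $A$ through the operator $\pi^*$ on $H^*_B(\cA)$, so we can find the Tate classes by working with complex coefficients. The monomials $\prod_{i\in I}x_i\prod_{j\in J}y_j$ form a basis of eigenvectors, and the eigenvalue $\lambda$ of such a monomial satisfies
\[ \lambda^2/q^{\#I+\#J}=\prod_{i\in I}u_i\prod_{j\in J}u_j^{-1}. \]
By Lemma~\ref{lem:relations}, this is a root of unity exactly when $I=J$, or when one of $I,J$ is empty and the other is $\{1,\dots,g\}$. These monomials are, up to sign, the products of the $\theta_i$ and the two generators of $V\otimes\bC$. In particular, as $g>2$, the span of $\theta_1,\dots,\theta_g$ is the kernel of $\pi^*-q$ on $H^2$. It is therefore defined over $\bQ$. This proves the existence of $\cL$, and (1) for $A$.

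For suitable $m$, the $m$-th power of Frobenius acts on $H^j(E,\Ql)$ as the scalar $q^{mj/2}$. So the same monomials occur in the K\"unneth components of the Tate classes of $A\times E$. They all have even degree, so $H^1(E,\Ql)$ does not contribute. This proves (1) for $A\times E$.

(2) Each $\theta_i$ has Hodge type $(1,1)$, since $\Phi$ contains exactly one of $\tau_i$ and $\bar\tau_i$. By the Lefschetz $(1,1)$ theorem, $\cL^1$ consists of classes of divisors on $\cX_\bC=\cX_{\Qpbar}$, and these specialize to $X$. Conversely, every divisor class on $X$ lies in $\cL^1_\ell$ by (1). As $\cL^1$ generates $\cL$, the claim follows.

(3) The squarefree monomials in the $\theta_i$ form a basis of $\cL\otimes\bC$, and each pairs nontrivially with the complementary monomial and with no other. So the pairing is perfect. By (2), the class of a cycle has rational pairing with every element of $\cL$. If it lies in $\cL_\ell$, its coordinates in a basis of $\cL$ are therefore rational.

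(4) We have $\cl(h)\in\cL^1$ by (2) and (3). After enlarging $K$, a positive multiple of $\cl(h)$ is thus the class of a line bundle on $\cX_K$, which extends to the regular scheme $\cX$. Its restriction to $X$ is numerically equivalent to a positive multiple of $h$, hence ample. Ampleness is open in proper families, so the bundle is ample on $\cX_\bC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:end}, only the two numbered assertions remain.

\medskip\noindent(1) Let $d=\dim X\in\{g,g+1\}$, let $h$ be an ample divisor, and let $Z$ be a primitive cycle of codimension $i\leqslant d/2$. Then $i\leqslant n$. If $i<n$, put $Z''=0$. If $i=n$, let $Y$ be the restriction of $Z$ to $A$ (embedded as $A\times\{0\}$ when $X=A\times E$), and let $Z''$ be the pull-back of $eY$ to $X$. Put $Z'=Z-Z''$. By \eqref{eq:e} and Lemma~\ref{lem:tate}(1) and (3),
\[ \cl(Z')\in\cL^i,\qquad \cl(Z'')\in V_\ell . \]

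We have $V\theta_j=0$ for $1\leqslant j\leqslant g$, and $\theta_0^2=0$. Hence $V\cdot\cL^j=0$ for $j>d-g$. It follows that $Z''$ is primitive and that $Z'\cdot Z''\cdot h^{d-2i}=0$. Thus $Z'$ is primitive too, and
\[ \nu(Z)=\nu(Z')+\nu(Z''). \]

The class of $Z'\cdot h^{d-2i+1}$ lies in $\cL$ and is orthogonal to $\cL$, so it vanishes. Hence $\cl(Z')$ is a rational $(i,i)$-class on $\cX_\bC$ which is primitive for the ample class $\cl(h)$. The Hodge--Riemann relations \cite[Theorem 6.32]{Voi02} give $\nu(Z')\geqslant0$, with equality only if $\cl(Z')=0$.

When $i=n$, the projection formula gives $\nu(Z'')=m\,(-1)^n\,eY\cdot eY$. Here $m=1$ if $X=A$, and $m>0$ is the degree of $h$ on $\{0\}\times E$ if $X=A\times E$. By Proposition~\ref{prop:sign} we have $\nu(Z'')\geqslant0$, with equality only if $Z''$ is numerically trivial. So $\nu(Z)>0$ unless $Z$ is numerically trivial.

\medskip\noindent(2) Let $\xi$ be a nonzero element of the plane $V_\ell$. By Lemma~\ref{lem:tate}, it is a Tate class and is not Lefschetz.

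Let $\cB$ be a CM-lifting of $A$. Its CM-algebra embeds in $\End^0(A)=L$, so $\cB$ has type $(L,\Psi)$ for some $\Psi$. The isogeny between $B$ and $A$ is defined over a finite field, over which their Frobenius elements agree. By \eqref{eq:ST}, the type $\Psi$ therefore satisfies \eqref{eq:type}, so $Q$ acts on the differentials of $\cB$ with multiplicities $n+1$ and $n-1$. For any complex embedding, the Hodge structure $eH^*_B(\cB)$ then has types $(n+1,n-1)$ and $(n-1,n+1)$. As $e$ is a morphism of Hodge structures, it kills all Hodge classes of $\cB$, and hence their $\Ql$-span. But $e\xi=\xi$. So $\xi$ is not CM-liftable on $A$.

Finally, consider a CM-lifting of $A\times E$. Its CM-algebra is a commutative subalgebra of degree $2g+2$ of $\End^0(A\times E)=L\times\End^0(E)$. Its two projections have degrees at most $2g$ and $2$, so it equals $L\times Q'$ for a quadratic field $Q'$. The two idempotents split the lifting, up to isogeny, into a CM-lifting $\cB$ of $A$ and a lifting of $E$. Restriction to $\cB$ preserves Hodge classes and sends $\xi$ to $\xi$. By the previous paragraph, $\xi$ is not CM-liftable on $A\times E$.
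\end{proof}

\begin{thebibliography}{BBM82}

\bibitem[Agu24]{Agu24} T. Agugliaro, \emph{Examples for the standard conjecture of Hodge type}, arXiv:2401.17445 (whose numbering we follow); Doc. Math. (2026), doi:10.4171/DM/1057.

\bibitem[Agu25]{Agu25} T. Agugliaro, \emph{Standard conjecture of Hodge type for powers of abelian varieties}, arXiv:2510.21562.

\bibitem[Anc21]{Anc21} G. Ancona, \emph{Standard conjectures for abelian fourfolds}, Invent. Math. \textbf{223} (2021), 149--212.

\bibitem[AM22]{AM22} G. Ancona and A. Marmora, \emph{The Hilbert symbol in the Hodge standard conjecture}, arXiv:2210.14001.

\bibitem[Ber74]{Ber74} P. Berthelot, \emph{Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}, Lecture Notes in Math. 407, Springer, 1974.

\bibitem[BBM82]{BBM82} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

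\bibitem[GM87]{GM87} H. Gillet and W. Messing, \emph{Cycle classes and Riemann--Roch for crystalline cohomology}, Duke Math. J. \textbf{55} (1987), 501--538.

\bibitem[Gro69]{Gro69} A. Grothendieck, \emph{Standard conjectures on algebraic cycles}, in Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 193--199.

\bibitem[Kos22]{Kos22} T. Koshikawa, \emph{The numerical Hodge standard conjecture for the square of a simple abelian variety of prime dimension}, arXiv:2202.03804.

\bibitem[KR14]{KR14} S. Kudla and M. Rapoport, \emph{Special cycles on unitary Shimura varieties II: global theory}, J. Reine Angew. Math. \textbf{697} (2014), 91--157.

\bibitem[Mil02]{Mil02} J. S. Milne, \emph{Polarizations and Grothendieck's standard conjectures}, Ann. of Math. \textbf{155} (2002), 599--610.

\bibitem[Mil26]{Mil26} J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

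\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Oda69]{Oda69} T. Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

\bibitem[Ope26]{Ope26} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Math. 7, Springer, 1973.

\bibitem[ST68]{ST68} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[Tat71]{Tat71} J. Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}, S\'eminaire Bourbaki, expos\'e 352, Lecture Notes in Math. 179, Springer, 1971, 95--110.

\bibitem[Voi02]{Voi02} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge Univ. Press, 2002.

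\bibitem[VW11]{VW11} I. Vollaard and T. Wedhorn, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II}, Invent. Math. \textbf{184} (2011), 591--627.

\end{thebibliography}
\end{document}
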